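# The Lowest Point on the Boundary of the Fundamental Domain

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In a finite volume one can follow how the spectrum of a non-Abelian gauge theory departs from perturbation theory. For SU(2) on a three-sphere this has led to glueball masses from an effective Hamiltonian for 18 low-energy modes, as reviewed by van Baal [1] and worked out by van den Heuvel [2]. The topology of field space enters through boundary conditions that are arranged to be correct at the sphalerons. This rests on two premises: the boundary of the fundamental domain is lowest in energy at the sphalerons, and its low-lying part avoids the Gribov horizon.

As far as we know, the evidence for these premises is limited to finite-dimensional cross sections. Van Baal and Cutkosky [3] traced part of the boundary in a plane. Van Baal and van den Heuvel [4] found the domain for the nine constant modes and bounded it for all 18. For general fields, Uhlenbeck's gauge fixing [5] applies below an unspecified small energy. Knowing the tunnelling barrier does not settle the matter, because the boundary is defined by a norm and also contains points unrelated to tunnelling. The Gribov horizon itself reaches down to 9/16 of the sphaleron energy, or lower, already in the plane of ref. [3].

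Here we prove both premises in the full field space, with the sharp energy threshold. No truncation or symmetry ansatz is made.

## 2 The Fundamental Domain and the Sphalerons

We take the unit sphere. All integrals and norms $\|\cdot\|_p$ use the measure of total mass one, and $\|\cdot\|=\|\cdot\|_2$. Quaternions $q\in\mathbb H$ have inner product $q\cdot q'=\frac12\mathrm{tr}\,q^\dagger q'$, and the components $A_i$ of the vector potential in an orthonormal frame are imaginary quaternions. Potentials are of Sobolev class $H^1$. Gauge transformations, ${}^hA=h^{-1}Ah+h^{-1}\nabla h$, are of class $H^2$ and have any winding number.

The magnetic field is $B=b+m$, with $b=\mathrm{curl}\,A$ and $m=A\times A$, where $(A\times A)_k=\epsilon_{kij}A_iA_j$. The potential of ref. [1] is $\mathcal V=4\pi^2\|B\|^2$. In terms of the two invariant framings $e,\bar e$ of $S^3$, and $\sigma_a=i\tau_a$, the sphaleron and anti-sphaleron are [6]

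$$A^+=-\tfrac12e^a\sigma_a,\qquad A^-=-\tfrac12\bar e^a\sigma_a .$$

Both have $|A|^2=|B|^2=3/4$. The linear gauge transformation $h_+=n\cdot\sigma$, of winding number $-1$, maps $A^+$ to $A^-$, and $h_-=h_+^\dagger$ maps it back. We measure energy and field size in units of the sphaleron,

$$E(A)=\frac{\mathcal V}{3\pi^2}=\tfrac43\|B\|^2,\qquad s(x)=\tfrac2{\sqrt3}|A(x)| .$$

Let $\Gamma$ be the space of transverse potentials. The fundamental domain $\Lambda\subset\Gamma$ consists of the absolute minima of $\|A\|$ along the gauge orbits [7]. Its boundary $\partial\Lambda$ is taken in $\Gamma$, with the $H^1$ topology. Following ref. [4] we consider, for arbitrary quaternion-valued $\psi\in H^1$, the form

$$Q_A(\psi)=\int\left(|\nabla\psi|^2+2\nabla_i\psi\cdot A_i\psi\right).$$

For a gauge transformation, $Q_A(h)=\|{}^hA\|^2-\|A\|^2$. For imaginary $\psi$ it is the quadratic form of the Faddeev-Popov operator $FP(A)$. If $A$ is transverse, adding a constant to $\psi$ does not change it.

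Our result is the following, where points related by a constant gauge transformation are counted as one.

> **(I)** Every gauge orbit with $E\le1$, other than that of the sphalerons, meets $\Lambda$ in exactly one point. This point is interior, and $FP$ is strictly positive there on non-constant modes.
>
> **(II)** On $\partial\Lambda$ one has $\mathcal V\ge3\pi^2$, with equality exactly at $A^+$ and $A^-$.
>
> **(III)** There is an $\varepsilon>0$ such that every point of $\partial\Lambda$ with $E<1+\varepsilon$ lies off the Gribov horizon and is identified with exactly one other point, by a gauge transformation of winding number $\pm1$.

We will construct a region inside $\Lambda$, show that $E\ge1$ on its edge, and conclude by continuity that it contains a copy of every field of lower energy.

We use the sharp inequality of Lieb, in Beckner's form [8]. If $F=\sum_kF_k$ is expanded in spherical harmonics of degree $k$, on which $-\nabla^2=k(k+2)$, then for $2<p<\infty$

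$$\|F\|_p^2\le\sum_k\gamma_k\|F_k\|^2,\qquad \gamma_k=\prod_{j=0}^{k-1}\frac{j+3-3/p}{j+3/p}. \tag{1}$$

For $p=6$ this reads $\|F\|_6^2\le\|F\|^2+\frac43\|\nabla F\|^2$.

For $p=4$ one has $\gamma_1=3$ and $\gamma_2=1+\frac47\cdot8$. By induction $\gamma_k\le1+\frac47k(k+2)$ for all $k\ge2$, because $6/(4k+3)\le(8k+12)/(4k^2+8k+7)$. Writing $F_{\rm odd}$ for the part that is odd under the antipodal map, we obtain

$$\|F\|_4^2\le\|F\|^2+\tfrac47\left(\|\nabla F\|^2+\tfrac53\|F_{\rm odd}\|^2\right). \tag{2}$$

## 3 A Region without Gauge Copies

We first show that for transverse $A$

$$\int(2s^4+3s^2)<5\quad\Longrightarrow\quad Q_A(\psi)>0\ \text{ for all non-constant }\psi. \tag{3}$$

Such an $A$ is therefore the unique absolute minimum on its orbit, and $FP(A)$ is strictly positive on non-constant modes. As the condition is open in $L^4$, $A$ is interior to $\Lambda$. The criterion is similar in spirit to that of Frank and Loss for zero modes of the Dirac operator [9]. The constant zero modes that are present here will be handled by a version of Hersch's balancing argument [10].

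Given a non-constant $\psi$, put

$$\rho=\sqrt{1+|\psi|^2},\qquad M=\rho^{-1}\left(1-|\psi|^2,\ 2\psi\right)\in\mathbb R^5 .$$

Then $|M|=\rho$, and $M/\rho$ is the stereographic image of $\psi$. Hence $|\nabla M|^2=|\nabla\rho|^2+4|\nabla\psi|^2/\rho^2$.

Replacing $\psi$ by $(\psi-q)/\lambda$, with $q\in\mathbb H$ and $\lambda>0$, does not change the sign of $Q_A$. We choose $(q,\lambda)$ to minimise

$$\lambda^{-1/2}\int\sqrt{\lambda^2+|\psi-q|^2}.$$

This function is at least $\max(\lambda^{1/2},\lambda^{-1/2}\|\psi-q\|_1)$. Since $\psi$ is not constant, its sublevel sets are compact and the minimum exists. The stationarity conditions say that, after the replacement, $\int M=0$.

Let $T_i$ be the part of $\nabla_i\psi$ orthogonal to $\psi$. Since $A_i\psi$ is orthogonal to $\psi$ and has length $|A_i||\psi|$,

$$|\nabla\psi|^2+2\nabla_i\psi\cdot A_i\psi+|A|^2\rho^2-|\nabla\rho|^2-\frac{|\nabla\psi|^2}{\rho^2}\ \ge\ \left(\frac{|\psi||T|}{\rho}-|A|\rho\right)^2\ge0 .$$

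Integration gives

$$\tfrac43Q_A(\psi)+\int s^2\rho^2\ge\|\nabla\rho\|^2+\tfrac13\|\nabla M\|^2 .$$

Because $M$ has zero mean, $\|\nabla M\|^2\ge3\|M\|^2+5\|M_{\rm even}\|^2$. The triangle inequality gives $|\rho(x)-\rho(-x)|\le|M(x)+M(-x)|$, that is, $|\rho_{\rm odd}|\le|M_{\rm even}|$. Therefore

$$\tfrac43Q_A(\psi)+\int s^2\rho^2\ge\|\rho\|^2+\|\nabla\rho\|^2+\tfrac53\|\rho_{\rm odd}\|^2 . \tag{4}$$

By eq. (2) the right-hand side is at least $\frac74\|\rho\|_4^2-\frac34\|\rho\|^2$, so

$$\tfrac43Q_A(\psi)\ge\left(\tfrac74-\|s^2+\tfrac34\|\right)\|\rho\|_4^2 .$$

The bracket is positive exactly when $\int(2s^4+3s^2)<5$, which proves (3).

It is convenient to work with a slightly smaller region. Define

$$u(s)=\begin{cases}(6.1+4.75\,s)/11,& s\le2/5,\\ (6+5s)/11,& s\ge2/5,\end{cases}\qquad \mathcal U=\{A\in\Gamma:\ \|u(s)\|_6<1\}.$$

This is an open subset of $\Gamma$ containing $A=0$. One has $u\ge(6+5s)/11$ everywhere, and

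$$7(6+5s)^6-11^5(30s^4+45s^2+2)=5(1-s)^2\left(898+328388\,s-113181\,s^2+201250\,s^3+21875\,s^4\right).$$

The last factor is positive for $s\ge0$, since $113181^2<4\cdot328388\cdot201250$. Thus $77u^6\ge15(2s^4+3s^2)+2$, and **every field in $\mathcal U$ satisfies the condition in (3)**.

## 4 The Energy at the Edge of this Region

We now show that for transverse $A$

$$\|u(s)\|_6=1\quad\Longrightarrow\quad E(A)\ge1, \tag{5}$$

with equality only for the sphalerons. The method is a weighted Bochner identity, as familiar from scalar equations on the sphere [11], combined with a refined Kato inequality. It bounds $E$ by a functional of $|A|$ alone.

Take $A$ smooth for the moment, and write $f=|A|$ and $\nabla_iA_j=S_{ij}+\frac12\epsilon_{ijk}b_k$, with $S$ symmetric and traceless. Where $f\neq0$ define

$$fP_i=A_j\cdot S_{ij},\qquad fN_i=\tfrac12\epsilon_{ijk}A_j\cdot b_k .$$

Then $\nabla_if=P_i+N_i$ and $A_j\cdot\nabla_jA_i=f(P_i-N_i)$. Transversality and $\mathrm{Ric}=2$ give

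$$\nabla_i(A_j\cdot\nabla_jA_i)=|S|^2-\tfrac12|b|^2+2f^2 .$$

Let $w(s)$ be a Lipschitz weight with $0<w<2$, constant near $s=0$. Put

$$\bar w=2-w,\qquad \kappa=-s\,w'(s),\qquad z=2w-\kappa,\qquad \beta=b+2m/\bar w .$$

We multiply the identity by $w$, integrate by parts, and add the result to $\|B\|^2=\|b+m\|^2$. Completing the square in $b$ yields

$$\|B\|^2=\int\left\{w|S|^2+\tfrac12\bar w|\beta|^2-\kappa\,\nabla_if\,(P_i-N_i)+2wf^2-\frac w{\bar w}|m|^2\right\}. \tag{6}$$

For the last term we use $|m|^2\le4\sum_{i<j}|A_i|^2|A_j|^2\le\frac43f^4$. Equality requires the $A_i$ to be orthogonal and of equal length.

To bound the first three terms at a point where $D=|\nabla f|\ne0$, take the first axis along $\nabla f$, so that $D=P_1+N_1$. Put $x=|A_1|^2/f^2$. Tracelessness gives $|S|^2\ge\frac32|S_{11}|^2+2|S_{12}|^2+2|S_{13}|^2$. Also $A_j\cdot m_k=0$ for $j\ne k$, so $b$ may be replaced by $\beta$ in $N_1$. The Cauchy-Schwarz inequality then gives

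$$P_1^2\le\frac{3+x}6|S|^2,\qquad N_1^2\le\frac{1-x}4|\beta|^2 .$$

Completing squares, we find

$$w|S|^2\ge w(4-z)DP_1-\frac{3+x}{24}w(4-z)^2D^2,\qquad \tfrac12\bar w|\beta|^2\ge\bar wz\,DN_1-\frac{1-x}8\bar wz^2D^2 .$$

Since $w(4-z)-\kappa=\bar wz+\kappa$, the quantities $P_1$ and $N_1$ now enter only through their sum $D$. The first three terms of eq. (6) are therefore at least

$$D^2\left\{\tfrac14z(4-z)+\frac x{24}\left[3\bar wz^2-w(4-z)^2\right]\right\}.$$

If the square bracket is non-negative, we conclude that

$$E\ge\int\left\{\tfrac14z(4-z)|\nabla s|^2+\phi(s)\right\},\qquad \phi=2ws^2-\frac w{\bar w}s^4 . \tag{7}$$

With $\delta=1-s$, we choose the following continuous weight, in which the decimals are exact.

| range | $w$ | $z$ |
|---|---|---|
| $0\le s\le 2/5$ | $1.39$ | $2.78$ |
| $2/5\le s\le1$ | $1+\frac12\delta+\frac14\delta^2$ | $\frac32+\delta+\delta^2$ |
| $s\ge1$ | $\frac34+\frac1{4s^2}$ | $\frac32$ |

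It has three properties:

- (a) $w(4-z)^2\le3\bar wz^2$;
- (b) $\frac14z(4-z)\ge\frac{363}{80}\,u'(s)^2$;
- (c) $1-\phi\le\Theta\equiv\frac{363}{320}(1-u^2)^2(2+u^2)$, with equality only at $s=1$.

Property (a) is immediate in the first range, and in the third, where $w\le\bar w$. In the middle range put $y=\delta+\delta^2\le1$. Then $w\le1+\frac12y\le\frac49z^2$ and $(4-z)^2=\frac{25}4(1-\frac25y)^2\le\frac{25}4(1-\frac12y)\le\frac{25}4\bar w$. The product of these bounds gives (a).

For $s\ge2/5$, property (b) says $1-\frac14(z-2)^2\ge\frac{15}{16}$, which holds because $|z-2|\le\frac12$. For $s\le2/5$ it says $0.8479\ge\frac{15}{16}(0.95)^2$, which also holds.

For (c) we take the ranges in turn. When $s\ge2/5$ we write $\Theta=(1-s)^2Y$, where $Y=\frac{15}{64}(1+u)^2(2+u^2)$ is convex in $s$.

*First range.* Here $61/110\le u\le8/11$. The concave function $u-u^5$ exceeds $\frac12$ at both ends, so $-d\Theta/du>3\cdot\frac{363}{320}$ throughout. Together with $\Theta>0.636$ at $s=2/5$, this gives $\Theta>1.22-1.46s$. On the other hand $1-\phi\le1-2.78s^2+2.28s^4$. This quartic is concave in the range, and its tangent at $s=0.3$ lies below $1.195-1.42s$. The latter is less than $1.22-1.46s$ for $s\le2/5$.

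*Middle range.* The identity $\phi=s^2(2-s)^2-2s^2(\bar w-s)^2/\bar w$ gives

$$\frac{1-\phi}{(1-s)^2}=1+2s-s^2+\frac{s^2(1+s)^2}{2(1+4s-s^2)}\le1+2s-\tfrac12s^2 .$$

At $s=2/5$ one has $Y>1.768$ and $dY/ds>1.39$, so $Y>1.212+1.39s$. The difference of the two bounds is $0.212-0.61s+\frac12s^2$, which has negative discriminant.

*Third range.* Here

$$1-\phi=(s^2-1)^2\,\frac{6s^2-1}{10s^2-2}\le\tfrac58(s^2-1)^2 .$$

With $t=u-1\ge0$,

$$Y-\tfrac58(1+s)^2=\tfrac5{16}-\tfrac{13}{16}t+\tfrac{157}{320}t^2+\tfrac{45}{32}t^3+\tfrac{15}{64}t^4 .$$

This is positive, because the inequality of arithmetic and geometric means gives $\frac5{32}+\frac5{32}+\frac{45}{32}t^3>\frac{15}{16}t$. This completes the proof of (c).

Combining eq. (7), property (b) and the case $p=6$ of eq. (1), we obtain

$$E\ge\tfrac{363}{320}\cdot3\left(\|u\|_6^2-\|u\|^2\right)+\int\phi .$$

Both sides are continuous in $H^1$, so this holds on all of $\Gamma$. If $\|u\|_6=1$, then $3(1-\|u\|^2)=\int(1-u^2)^2(2+u^2)$. Hence $E\ge\int(\Theta+\phi)\ge1$, which is (5).

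Equality forces $s\equiv1$. Eq. (6) with the constant weight $w=1$, which extends to $H^1$ by continuity, then requires $S=0$, $b=-2m$ and $|m|^2=3/4$. So $A$ consists of Killing fields, and the $A_i$ are orthogonal of length $\frac12$. It follows that $m=\pm A$ with a fixed sign, and $\mathrm{curl}\,A=\mp2A$. Thus $A=\frac12c^a_ie^i\sigma_a$, or the same with $\bar e$, for a constant $c\in O(3)$. For $\det c=1$ the energy is $E=9$. For $\det c=-1$ the field is a constant gauge transform of $A^\pm$.

## 5 Gauge Orbits below the Sphaleron

We need two standard facts [5]. A sequence of bounded energy has, after gauge transformations, a subsequence converging weakly in $H^1$ and strongly in $L^4$. A weak solution of the Yang-Mills equations of class $H^1$ is gauge equivalent to a smooth one.

We also need local gauge fixing. Let $A_0\in\Gamma$ have $FP(A_0)$ strictly positive on non-constant modes. The map $(X,A)\mapsto\nabla_i({}^{\exp X}A)_i$ is smooth from $W^{1,4}\times L^4$ to $W^{-1,4}$. We restrict $X$ and the image to zero mean. The derivative in $X$ at $(0,A_0)$ is $-FP(A_0)$, an injective compact perturbation of the Laplacian, and hence invertible.

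By the implicit function theorem, each $A$ near $A_0$ in $L^4$ has a transverse copy $\hat A={}^hA$, with $h$ uniformly close to $1$. It depends continuously on $A$ in $L^4$. The identities

$$\mathrm{curl}\,\hat A=h^{-1}Bh-\hat A\times\hat A,\qquad \nabla h=h\hat A-Ah \tag{8}$$

show that $\hat A\in H^1$ and $h\in H^2$. They also show that $\hat A\to A_0$ in $H^1$ if $A\to A_0$ in $H^1$.

Next, every local minimum of $E$ is flat. This is known [12], and the argument is short. At a smooth solution the magnetic field of $A+\eta B$ is $B+\eta^2B\times B$. The Weitzenböck formula gives $\int B\cdot(B\times B)=-\frac12\|\nabla^AB\|^2-\|B\|^2$, with $\nabla^A$ the covariant derivative. So the energy can be lowered unless $B=0$.

It follows that any $A$ with $E(A)<1$ can be joined to a pure gauge by a path on which $E<1$. To see this, let $\mathcal C$ be the open, gauge invariant set of fields joined by such a path to some copy of $A$. Take a minimising sequence $A_n$ for $E$ in $\mathcal C$, with weak limit $A_\infty$, and put $\alpha_n=A_n-A_\infty$. The magnetic field of $A_\infty+t\alpha_n$ is

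$$(1-t)B_\infty+tB_n-t(1-t)\,\alpha_n\times\alpha_n .$$

Since $\|\alpha_n\|_4\to0$, the segment $0\le t\le1$ stays in $E<1$ for large $n$. Thus $A_\infty$ lies in $\mathcal C$ and is a local minimum. It is flat, and on $S^3$ therefore pure gauge.

Now let $\mathcal O$ be the set of fields that have a gauge copy in $\mathcal U$. It contains the pure gauges, and it is open in $H^1$ by local gauge fixing.

Suppose $A_n\to A$ in $H^1$, with $A_n\in\mathcal O$ and $E(A)\le1$. The copies of $A_n$ in $\mathcal U$ are bounded in $L^6$. By eq. (8) they are bounded in $H^1$, and the gauge transformations are bounded in $H^2$. A subsequence converges weakly to a transverse copy of $A$, for which $\|u\|_6\le1$ by Fatou's lemma. By (5), either $A\in\mathcal O$, or $A$ is a copy of a sphaleron and $E(A)=1$.

So $\mathcal O$ is both open and closed along any path with $E<1$, and it contains all fields with $E<1$. A field with $E=1$ is not a local minimum, so it is a limit of fields with $E<1$. It therefore lies in $\mathcal O$ or on the sphaleron orbit. Together with (3), this proves (I).

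## 6 The Boundary near the Sphalerons

For $A^\pm$ the operator belonging to $Q$ is the Laplacian plus a spin-orbit coupling [4]. On harmonics of degree $k\ge1$ its eigenvalues are $k(k+3)$ and $(k+2)(k-1)$. Its kernel consists of the functions $q+h_\pm q'$ with $q,q'\in\mathbb H$. On the orthogonal complement $Q_{A^\pm}(\psi)\ge\frac12\|\nabla\psi\|^2$. For transverse $A$, subtracting the mean of $\psi$ and using the Sobolev inequality gives

$$|Q_A(\psi)-Q_{A^\pm}(\psi)|\le C\,\|A-A^\pm\|_4\,\|\nabla\psi\|^2 . \tag{9}$$

The kernel contains no non-constant imaginary function. So $FP$ is strictly positive on non-constant modes at $A^\pm$, and by eq. (9) also in an $L^4$ neighbourhood.

Consider transverse $A_n\to A^\pm$ in $L^4$ and non-constant gauge transformations $h_n$ with $Q_{A_n}(h_n)\le0$. We claim that the $L^2$ distance from $h_n$ to $h_\pm\,SU(2)$ tends to zero. Write $h_n=q_n+h_\pm q_n'+r_n$, with $r_n$ orthogonal to the kernel, so that $|q_n|,|q_n'|\le1$. For large $n$, eq. (9) gives $q_n'\ne0$ and $\|r_n\|_{H^1}=o(|q_n'|)$. Hence, in $L^1$,

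$$1=|h_n|^2=|q_n|^2+|q_n'|^2+2\,q_n\cdot h_\pm q_n'+o(|q_n'|).$$

The third term is a harmonic of degree one and amplitude $2|q_n||q_n'|$. Projecting on it gives $q_n\to0$. Then $|q_n'|\to1$, as claimed.

Now let $A\in\Gamma$ be close to $A^+$ in $L^4$; the case of $A^-$ is the same. Local gauge fixing applied to ${}^{h_+}A$ gives a transverse copy $A'={}^{h_A}A$ near $A^-$. It depends continuously on $A$, and $h_A$ is uniformly close to $h_+$, so it has the same winding number.

Suppose a non-constant $h$ satisfies $\|{}^hA\|\le\min(\|A\|,\|A'\|)$. By the claim, $h_A^{-1}h$ is close to a constant in $L^2$, and hence far from $h_-SU(2)$. It does not increase the norm of $A'$. By the claim applied at $A^-$, it must be constant.

Thus the absolute minimum on this orbit is attained at $A$ or $A'$, and nowhere else. Near the sphalerons, $\Lambda$ is given exactly by $\|A\|\le\|A'\|$. Strict inequality gives interior points, by continuity. Equality gives boundary points, since then $Q_{tA}(h_A)=(1-t)\|\nabla h_A\|^2<0$ for $t>1$. For $A=A^+$ we have $A'=A^-$, so the sphaleron orbit meets $\Lambda$ in just these two boundary points. With (I), this proves (II).

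Finally, suppose (III) fails along a sequence $A_n\in\partial\Lambda$ with $E(A_n)\to1$. After gauge transformations a subsequence converges in $L^4$ to a field with $E\le1$. By section 5 we may take the limit to lie in $\mathcal U$ or to equal $A^+$. Local gauge fixing gives transverse copies $\hat A_n$ with the same limit.

In the first case $\hat A_n$ eventually satisfies (3), so $A_n$ is interior, a contradiction. In the second case $A_n$ equals $\hat A_n$ or $\hat A_n'$, up to a constant gauge transformation, and so lies near a sphaleron. It is then off the Gribov horizon, and its only partner is $A_n'$. This contradiction proves (III).

## 7 Conclusion

On a sphere of radius $R$, and with coupling $g$, the lowest potential energy on the boundary of the SU(2) fundamental domain is exactly $3\pi^2/(g^2R)$. It is attained only at the sphaleron and anti-sphaleron. Below this energy the minimal Coulomb gauge is unique and non-singular for every field configuration. Slightly above it, the only boundary identifications are those of unit winding number near the sphalerons, through which $\theta$ enters. The structure assumed in refs. [1,2] on the basis of low-dimensional cross sections therefore holds with all modes included.

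These are statements about the geometry of field space and the classical potential. They do not give new glueball masses or bound the error of the adiabatic approximation in ref. [2]. The threshold in (I) and (II) is sharp, but the $\varepsilon$ in (III) comes from compactness and we have no explicit value for it.
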